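# A short proof of Chen's theorem on the character varieties of odd pretzel knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of H. Chen's description of the irreducible $\mathrm{SL}_2(\mathbb C)$-character variety of the pretzel knot $P(2k_1+1,2k_2+1,2k_3+1)$, for all integers $k_j$. The knot relations say that three matrices are equal. In the main case, these matrices lie on a line through $I$ that meets the quadric $\det=1$ in only one further point. We also prove the dimension statements and correct some inaccuracies in the original statement.

## 1. Statement and previous work

Indices are taken modulo 3. Let $n_j=2k_j+1$ with $k_j\in\mathbb Z$, and let $K=P(n_1,n_2,n_3)$. The standard Wirtinger presentation of the knot group [7], [1], [6] has meridional generators $x_1,x_2,x_3$ and relations
$$y_j^{k_j}x_{j+1}y_j^{-k_j}=y_{j+1}^{k_{j+1}+1}\,x_j\,y_{j+1}^{-k_{j+1}-1},\qquad y_j=x_{j+1}x_{j-1}^{-1}.$$
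Multiply on the right by $x_{j-1}=y_{j+1}x_j$. It follows that $X_1,X_2,X_3\in\mathrm{SL}_2(\mathbb C)$ define a representation exactly when
$$A_1=A_2=A_3,\qquad\text{where } A_j=Y_j^{k_j}X_{j+1}Y_j^{-k_j}X_{j-1},\quad Y_j=X_{j+1}X_{j-1}^{-1}.\tag{1}$$

The $x_j$ are conjugate, so we need only consider three matrices in $\mathrm{SL}_2(\mathbb C)$ with a common trace. We call these a *triple*. The coordinates of a triple are
$$t=\operatorname{tr}X_j,\qquad s_j=\operatorname{tr}Y_j,\qquad \tau=t^3+t-\operatorname{tr}(X_1X_2X_3).$$
Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of the $s_j$, and put $\delta=4+\sigma_3+2\sigma_2-\sigma_1^2$. The *Fricke equation* is
$$\tau^2-t(\sigma_1+2)\tau+t^2(\sigma_2+4)=\delta.\tag{F}$$

Define polynomials $\omega_k(s)$, for $k\in\mathbb Z$, by $\omega_0=0$, $\omega_1=1$ and $\omega_{k+1}+\omega_{k-1}=s\omega_k$. Put
$$\beta_j=\omega_{k_j}(s_j),\qquad\gamma_j=\omega_{k_j+1}(s_j),\qquad p_j=\gamma_j-\beta_j.$$
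By the recurrence, $\beta_j$ and $\gamma_j$ never vanish together. The polynomial $p_j$ has degree $m_j=(|n_j|-1)/2$, and $\deg\beta_j\le m_j$. At $s_j=2\cos\theta$ we have $p_j=\cos(n_j\theta/2)/\cos(\theta/2)$, so the set of roots of $p_j$ is
$$R_j=\Big\{2\cos\frac{(2h+1)\pi}{|n_j|}:0\le h<m_j\Big\}\subset(-2,2).$$

**Theorem.** The coordinates $(t,s_1,s_2,s_3,\tau)$ embed the irreducible character variety of $K$ in $\mathbb C^5$. The image is the disjoint union of the following sets.

- $\mathcal X_{0,1}$: $\ t=0$, $\ \tau^2=\delta\ne0$, and $\gamma_j=-\beta_j$ for all $j$.
- $\mathcal X_{0,2}$: $\ t=\tau=0$ and $s_j=v_j+v_j^{-1}$, where $(v_1,v_2,v_3)\neq(1,1,1)$ satisfies
$$v_1v_2v_3=1,\qquad v_1^{n_1}=v_2^{n_2}=v_3^{n_3}.\tag{2}$$
- $\mathcal X_{1,\ell}$, for $\ell=1,2,3$: $\ p_{\ell+1}=p_{\ell-1}=0\ne p_\ell$, $\ t^2=s_\ell+2=s_{\ell+1}+s_{\ell-1}$, and $\tau=t^3$.
- $\mathcal X_2$: $\ s_j\in R_j$ for all $j$, and (F) holds.
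- $\mathcal X_3$: $\ t\ne0$, (F) holds, and $\lambda=\tau/t$ satisfies $\sigma_1+2-2\lambda\ne0$ and
$$(\lambda-2-s_j)\gamma_j=(\sigma_1-s_j-\lambda)\beta_j,\qquad j=1,2,3.\tag{3}$$

The sets $\mathcal X_{0,i}$ and $\mathcal X_{1,\ell}$ are finite, and $\mathcal X_2$ is a disjoint union of $m_1m_2m_3$ conics. If $K$ is not the unknot, then $\mathcal X_3$ is nonempty and has dimension one.

Two side conditions in Chen's statement hold automatically, by parity.

**(P1)** The solutions of (2) form a group of order $|n_1n_2+n_2n_3+n_3n_1|$, the absolute value of the determinant of the exponent matrix. This number is odd. So the $v_j$ are roots of unity of odd order, and $v_j^{n_j}\ne-1$.

**(P2)** If $s\in R_i$ and $s'\in R_j$, then $s+s'\ne0$, because two fractions with odd numerators and odd denominators cannot sum to 1. Hence $t^2\in(-4,0)\cup(0,4)$ on $\mathcal X_{1,\ell}$.

### The known proof

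Up to the corrections in Section 5, this is Theorem 3.12 of Chen [1]. His proof imports the case $t=0$ from his classification of trace-free representations of Montesinos links [2]. Its main step is to show that (3) implies (1), and this takes two long computations:

1. An elimination using (F) proves $\operatorname{tr}A_1=\operatorname{tr}A_2=\operatorname{tr}A_3$.
2. An argument by contradiction, which expands all three $A_j$, proves that $I,X_1,X_2,X_3$ are linearly independent.

Chen's sequel on even pretzel knots [3] streamlines some steps, but keeps both computations and the appeal to [2]. Khan and Tran [6] quote the theorem and construct real arcs in $\mathcal X_3$ for positive $n_j$. I know of no other proof of the theorem. I recall that Chen later gave a general method for Montesinos knots, but I have not been able to consult that work.

### What is new

- Computation 1 is not needed. It is replaced by the fact that a line not contained in a quadric meets it at most twice (Lemma 4).
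- Computation 2 is not needed. The number $t(\sigma_1+2-2\lambda)$, which is nonzero by the definition of $\mathcal X_3$, is up to sign the determinant of $I,X_1,X_2,X_3$ (Lemma 1).
- Nothing is imported for $t=0$. One argument gives both $\mathcal X_3$ and $\mathcal X_{0,1}$, and $\mathcal X_{0,2}$ takes a paragraph.
- The assertion $\dim\mathcal X_3=1$, which is only sketched in [1], is proved for all signs of the $n_j$, including nonemptiness.

The coordinates, the form (1) of the relations, and the idea of testing $A_j$ against the $X_i^{-1}$ are Chen's. So are the conclusions of Lemma 3, which we read off from a single factorization. Lemma 1 is classical Fricke–Vogt theory; see [4]. The dihedral representations making up $\mathcal X_{0,2}$ are also classical; compare [5]. All four lemmas are proved here.

## 2. Four lemmas

The space $M_2(\mathbb C)$ carries the nondegenerate symmetric bilinear form
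$$\langle M,N\rangle=\det(M+N)-\det M-\det N=\operatorname{tr}M\operatorname{tr}N-\operatorname{tr}(MN).$$
We have $\langle M,M\rangle=2\det M$ and $\langle M,I\rangle=\operatorname{tr}M$. If $\det N=1$, then $N^{-1}=(\operatorname{tr}N)I-N$, so $\langle M,N\rangle=\operatorname{tr}(MN^{-1})$. Thus a triple has Gram matrix
$$S=\begin{pmatrix}2&s_3&s_2\\ s_3&2&s_1\\ s_2&s_1&2\end{pmatrix},\qquad\det S=2\delta,$$
and $\operatorname{tr}(X_{j+1}X_{j-1})=t^2-s_j$. Put
$$a_j=\tau-t(s_j+2),\qquad b_j=t(\sigma_1-s_j)-\tau,\qquad\Delta=b_j-a_j=t(\sigma_1+2)-2\tau.$$

**Lemma 1.**

(a) For every triple,
$$\Delta=\operatorname{tr}(X_1X_2X_3)-\operatorname{tr}(X_3X_2X_1)=\pm\det(I,X_1,X_2,X_3),$$
where the $4\times4$ determinant is taken in the basis of matrix units $E_{ab}$.

(b) The trace of any word in a triple is a polynomial in the five coordinates. A point of $\mathbb C^5$ comes from a triple if and only if it satisfies (F).

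*Proof.* (a) The identity $Y_j+Y_j^{-1}=s_jI$ reads
$$X_{j+1}X_{j-1}+X_{j-1}X_{j+1}=t(X_{j+1}+X_{j-1})-s_jI.\tag{4}$$
Multiplying by $X_j$ and taking traces gives
$$\operatorname{tr}(X_1X_2X_3)+\operatorname{tr}(X_3X_2X_1)=2t^3-t\sigma_1.$$
The first equality now follows from the definition of $\tau$.

Both $\operatorname{tr}(M_1M_2M_3-M_3M_2M_1)$ and $\det(I,M_1,M_2,M_3)$ are alternating trilinear forms on the 3-dimensional space $M_2(\mathbb C)/\mathbb CI$. Each equals $\pm1$ at $(E_{11},E_{12},E_{21})$, so they agree up to sign.

(b) By (4) and Cayley–Hamilton, every word is a $\mathbb Z[t,s_1,s_2,s_3]$-linear combination of the monomials $X_1^{e_1}X_2^{e_2}X_3^{e_3}$ with $e_j\in\{0,1\}$. This proves the first claim.

The matrix units have Gram determinant 1. So by (a), $\Delta^2$ is the Gram determinant of $I,X_1,X_2,X_3$. Expanding along the first row and column gives $2\det S$ minus $t^2$ times the sum of the cofactors of $S$:
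$$\Delta^2=4\delta-t^2\big(4(\sigma_2+4)-(\sigma_1+2)^2\big).$$
This is (F) with the square completed.

Conversely, take a solution of (F). Every complex symmetric $3\times3$ matrix is the Gram matrix of three vectors in the nondegenerate 3-dimensional space of traceless matrices. Choose traceless $U_j$ with $\langle U_i,U_j\rangle=S_{ij}-t^2/2$. The two triples $(\frac t2I+U_j)_j$ and $(\frac t2I-U_j)_j$ have the prescribed $t$ and $s_j$, and hence the prescribed $\Delta^2$. By (a), their values of $\Delta$ are opposite. So one of them has the prescribed $\Delta$, and therefore the prescribed $\tau$. ∎

**Lemma 2.** A representation of the knot group is reducible if and only if $s_1=s_2=s_3=2$.

*Proof.* The $x_j$ are conjugate, so they act on an invariant line by the same scalar. Then each $Y_j$ has eigenvalue 1, and $s_j=2$.

Conversely, suppose all $\langle X_i,X_j\rangle$ equal 2. If the $X_j$ are all equal, the representation is reducible. Otherwise some difference $X_i-X_j$ is nonzero and orthogonal to $I,X_1,X_2,X_3$, hence also to itself. It is therefore nilpotent, and we may conjugate it to $E_{12}$. The matrices orthogonal to $E_{12}$ are upper triangular. ∎

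**Lemma 3.** For every triple and every $j$:

(a) $A_j=I$ if and only if $p_j=0$ or $X_{j+1}X_{j-1}=I$.

(b) $A_j-I$ is orthogonal to $X_{j+1}$ and $X_{j-1}$, and $\langle A_j-I,X_j\rangle=p_j(\gamma_ja_j-\beta_jb_j)$.

*Proof.* Write $X=X_{j+1}$ and $Z=X_{j-1}$, and drop the other subscripts $j$. We have $Y^{\pm k}=\gamma I-\beta Y^{\mp1}$, since both sides satisfy the same recurrence in $k$ and agree for $k=0,1$. Hence
$$P:=Y^kX=\gamma X-\beta Z,\qquad Y^{-k}Z=\gamma Z-\beta X.$$
Since $P^{-1}=ptI-P$, we get $Y^{-k}Z-P^{-1}=p(X+Z-tI)$. Multiply on the left by $P$, and use
$$X(X+Z-tI)=XZ-I,\qquad Z(X+Z-tI)=ZX-I.$$
The two expressions for $P$ give
$$A-I=p\,Y^k(XZ-I)=p\big[\gamma(XZ-I)-\beta(ZX-I)\big].$$
The first equality proves (a).

Both $XZ-I$ and $ZX-I$ are orthogonal to $X$ and $Z$. For example, $\langle XZ-I,X\rangle=\operatorname{tr}Z-\operatorname{tr}X^{-1}=0$. Finally,
$$\langle XZ-I,X_j\rangle=t(t^2-s_j)-\operatorname{tr}(X_1X_2X_3)-t=a_j,$$
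and $\langle ZX-I,X_j\rangle=a_j+\Delta=b_j$ by Lemma 1(a). This proves (b). ∎

**Lemma 4.** Suppose a triple has $\Delta\ne0$. Then there is at most one $A\in\mathrm{SL}_2(\mathbb C)\setminus\{I\}$ such that $A-I$ is orthogonal to $X_1,X_2,X_3$. If there is one, then $\delta\ne0$.

*Proof.* By Lemma 1(a), $I,X_1,X_2,X_3$ is a basis. So the orthogonal complement of the $X_j$ is a line $\mathbb CN$, and we can normalize $\operatorname{tr}N=\langle N,I\rangle=1$. Write $A=I+cN$ with $c\ne0$. Then
$$1=\det A=1+c+c^2\det N,$$
so $c\det N=-1$. This determines $c$. It also shows that $\langle N,N\rangle\neq0$. Hence the form is nondegenerate on $N^\perp$, which has basis $X_1,X_2,X_3$, and $2\delta=\det S\neq0$. ∎

Geometrically, $A$ is the mirror image of $I$ in the hyperplane spanned by the three meridians.

## 3. The decomposition

By Lemma 1(b), the coordinates embed the character variety in the hypersurface (F), and every point of that hypersurface comes from a triple. It remains to decide which irreducible triples satisfy (1). We sort them by the common value $A$ of the $A_j$.

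### Case 1: $A=I$

By Lemma 3(a), this means that for each $j$, either $p_j=0$ or $X_{j+1}X_{j-1}=I$. If the second alternative holds for two indices, the three matrices commute. So irreducibility forces at least two of the $p_j$ to vanish. Conversely, a representation with some $p_j=0$ is irreducible by Lemma 2, because $2\notin R_j$.

If all three $p_j$ vanish, there is no further condition. This gives $\mathcal X_2$.

If only $p_\ell$ is nonzero, the remaining condition is $X_{\ell-1}=X_{\ell+1}^{-1}$. The pair $X_\ell,X_{\ell+1}$ can be chosen with any values of $t$ and $s_{\ell-1}$, by Lemma 1(b). The other coordinates are then
$$s_\ell=t^2-2,\qquad s_{\ell+1}=t^2-s_{\ell-1},\qquad\tau=t^3.$$
This gives exactly $\mathcal X_{1,\ell}$.

### Case 2: $A\ne I$

By Lemma 3(a), no $p_j$ vanishes. By Lemma 3(b), $A_j-I=A_{j+1}-I$ is orthogonal to $X_j$, so
$$\gamma_ja_j=\beta_jb_j,\qquad j=1,2,3.\tag{5}$$

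**Case 2a: $\Delta\neq0$.** Here (5) is also sufficient. Take any triple with $\Delta\ne0$ that satisfies (5). It is irreducible, since $I,X_1,X_2,X_3$ span $M_2(\mathbb C)$.

If $p_j=0$, then $\gamma_j=\beta_j\ne0$, and (5) gives $\Delta=b_j-a_j=0$. If $X_{j+1}X_{j-1}=I$, these two matrices commute, and Lemma 1(a) again gives $\Delta=0$. So $A_j\ne I$ for every $j$, by Lemma 3(a). By Lemma 3(b) and (5), each $A_j-I$ is orthogonal to $X_1,X_2,X_3$. Lemma 4 now gives $A_1=A_2=A_3$.

Thus this case consists of the solutions of (F) and (5) with $\Delta\ne0$. For $t\ne0$, dividing by $t$ gives the definition of $\mathcal X_3$. For $t=0$, we have $a_j=\tau=-b_j$ and $\Delta=-2\tau$, which gives $\mathcal X_{0,1}$.

**Case 2b: $\Delta=0$.** Now (5) reads $p_ja_j=0$, so $a_j=b_j=0$ for all $j$. If $t\ne0$, the equations $a_j=0$ make the $s_j$ equal, and $b_j=0$ then makes them equal to 2. This contradicts Lemma 2. So $t=\tau=0$.

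The $X_j$ are traceless, and they are linearly dependent by Lemma 1(a). So some traceless $H\ne0$ is orthogonal to all of them. For traceless matrices, $HX+XH=-\langle H,X\rangle I$, so $H$ anticommutes with each $X_j$. Its kernel is therefore invariant, and hence zero. Thus $H$ has two distinct, opposite eigenvalues. In an eigenbasis of $H$,
$$X_j=\begin{pmatrix}0&z_j\\-z_j^{-1}&0\end{pmatrix}.$$

Every triple of this shape has $t=\tau=0$ and $Y_j=\operatorname{diag}(v_j,v_j^{-1})$, where the numbers $v_j=z_{j+1}/z_{j-1}$ are arbitrary subject to $v_1v_2v_3=1$. Conjugation by $X_{j+1}$ inverts $Y_j$, and $X_{j+1}X_{j-1}=-Y_j$. Therefore $A_j=-Y_j^{n_j}$, and (1) is equivalent to (2). The condition $A\ne I$ holds by (P1). By Lemma 2, irreducibility means $(v_1,v_2,v_3)\ne(1,1,1)$. This gives $\mathcal X_{0,2}$.

The listed sets are disjoint, since they are distinguished by which of $p_1,p_2,p_3,t,\Delta$ vanish. This proves the decomposition. ∎

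## 4. Dimensions

The polynomials $\gamma_j\pm\beta_j$ are nonzero, since $\omega_k(2)=k$. With (P1), this shows that the $\mathcal X_{0,i}$ and $\mathcal X_{1,\ell}$ are finite. The set $\mathcal X_2$ consists of one conic in the $(t,\tau)$-plane for each point of $R_1\times R_2\times R_3$.

For $\mathcal X_3$, let $W\subset\mathbb C^4$ be the set of solutions $(s_1,s_2,s_3,\lambda)$ of (3). Put
$$\mu=\sigma_1+2-2\lambda,\qquad Q=\lambda^2-(\sigma_1+2)\lambda+\sigma_2+4.$$
On $\mathcal X_3$, equation (F) reads $t^2Q=\delta$, and $\delta\neq0$ by Lemma 4. So $\mathcal X_3$ is a double cover of
$$W^\circ=W\cap\{\mu Q\delta\ne0\}.$$
It suffices to show that $W$ is a curve and that $W^\circ$ is nonempty. Rewrite (3) as
$$(\lambda-2-s_j)\,p_j=\mu\beta_j.\tag{6}$$

**The slice $W\cap\{\mu=0\}$ is finite.** On this slice, each $s_j$ lies in $R_j$ or equals $\lambda-2$. If at least two of the $s_j$ lie in their sets $R_j$, there are finitely many choices, and in each the equation $\mu=0$ determines $\lambda$. Otherwise two of them equal $\lambda-2$, and $\mu=0$ makes the third equal to 2. Since 2 lies in no $R_j$, the point is $(2,2,2,4)$.

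**Every component of $W$ has dimension one.** Three equations in $\mathbb C^4$ give dimension at least one. Since $\deg\beta_j\le\deg p_j$, equation (6) makes each $s_j$ integral over $\mathbb C[\lambda,\mu]$. So $(\lambda,\mu):W\to\mathbb C^2$ is a finite map. A component of dimension at least two would map onto $\mathbb C^2$, contradicting the finiteness of the slice.

**If $K$ is not the unknot, then $W^\circ\neq\emptyset$.** If both $1$ and $-1$ occur among the $n_j$, these two crossings cancel and $K$ is the unknot. After permuting indices, two cases remain.

*(i) $|n_1|,|n_2|\ge3$.* Choose $s_1\in R_1$ and $s_2\in R_2$, and put $\lambda=s_1+s_2$ and $s_3=\lambda-2$. This is a point of $W$ at which
$$\mu=0,\qquad Q=(s_1-2)(s_2-2)\neq0,\qquad\delta=\lambda Q\neq0,$$
where $\lambda\neq 0$ by (P2). The point lies on a curve in $W$, and the slice $\mu=0$ is finite. So all other sufficiently close points of that curve lie in $W^\circ$.

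*(ii) $n_1=n_2=\pm1$ and $n_3\ne-n_1$.* Negating all the $n_j$ replaces $(\beta_j,\gamma_j)$ by $(-\gamma_j,-\beta_j)$. Combined with $\lambda\mapsto\sigma_1+2-\lambda$, this preserves (3), $Q$ and $\delta$, and negates $\mu$. So we may assume $k_1=k_2=0$ and $k_3\ne-1$. For small $\varepsilon\neq0$, put
$$s_3=2+\varepsilon,\qquad s_1=s_2=\lambda-2=2+\varepsilon\gamma_3/p_3.$$
Then $\mu=\varepsilon$ and (6) holds. Since $\gamma_3/p_3\to k_3+1$ as $\varepsilon\to0$,
$$Q=\varepsilon(s_1-2)=(k_3+1)\varepsilon^2+O(\varepsilon^3),\qquad
\delta=\varepsilon(s_1^2-4-\varepsilon)=(4k_3+3)\varepsilon^2+O(\varepsilon^3).$$
Both are nonzero, so the point lies in $W^\circ$.

This completes the proof of the theorem. ∎

## 5. Differences from the original statement

The sets $\mathcal X_{0,1}$ and $\mathcal X_3$ are exactly Chen's. The remaining differences from the arXiv text of [1] are corrections or clarifications, and no case is omitted.

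1. **The set $\mathcal X_2$.** The original range $h=0,\dots,k_j$ includes $s_j=-2$. This is not a root of $p_j$, since $p_j(-2)=(-1)^{k_j}n_j$. For the trefoil $P(1,1,1)$, it would give the whole conic $\tau^2+4t\tau+16t^2=-16$ over $s_1=s_2=s_3=-2$, whereas Lemma 3(b) forces $\tau=0$ there. For $k_j\geq0$, the number of conics is therefore $k_1k_2k_3$. A conic may also be reducible: for $P(3,5,5)$ and $(s_1,s_2,s_3)=(1,\frac{1+\sqrt5}2,\frac{1-\sqrt5}2)$, it is $(\tau-2t)^2=-1$.

2. **The set $\mathcal X_{0,2}$.** The original condition is that $s_j=2\cos\theta_j$ and that the three numbers $\cos n_j\theta_j$ are equal and different from $-1$. This follows from (2) and (P1). It is not sufficient, even together with (F), because it does not depend on the signs of the $n_j$. It would assign the trefoil's character $(0,-1,-1,-1,0)$ to the unknot $P(1,1,-1)$ as well.

3. **The sets $\mathcal X_{1,\ell}$.** The conditions $p_\ell\ne0$ and $\tau=t^3$ are implicit in [1] and explicit here.

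4. **Empty parts.** The set $\mathcal X_2$ is empty exactly when some $n_j=\pm1$, and $\mathcal X_3$ is empty exactly when $K$ is the unknot. In all other cases they have dimension one, as stated in [1].
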